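\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Cp}{\mathcal C_\e}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title[Strongly anisotropic diffusions]{The Eyring--Kramers law for strongly anisotropic diffusions: beyond the Kramers--Langer formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the overdamped Langevin dynamics in a double-well potential at temperature $\varepsilon$. One group of coordinates has mobility $\delta$, and the two parameters vanish together. It has been known on heuristic grounds since the work of Berezhkovskii and Zitserman that the Kramers--Langer formula may fail in this limit. We compute the exponential order of the spectral gap for every double-well potential. For a saddle which is unstable in a fast direction, we determine exactly when the formula holds: $\varepsilon\log(1/\delta)$ must lie below an explicit threshold by much more than $\sqrt\varepsilon$. The crossover profile is Gaussian.

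Beyond the threshold the transition avoids the saddle. Under a non-degeneracy condition on the new bottleneck, we prove an Eyring--Kramers law with sharp prefactor, for any number of fast and slow variables. Just beyond the threshold, the rate depends on $\delta$ through a fractional power and the prefactor contains a ratio of Gamma functions.
\end{abstract}

\maketitle

\section{Introduction}

Many activated processes involve coordinates which move at very different speeds, such as a chemical bond and the solvent around it. The standard model is the diffusion
\begin{equation}\label{sde}
dX=-\nabla_xV(X,Y)\,dt+\sqrt{2\e}\,dB,\qquad
dY=-\delta\,\nabla_yV(X,Y)\,dt+\sqrt{2\e\delta}\,dB',
\end{equation}
where $V$ is a double-well potential, $\e$ is the temperature and $\delta$ is the mobility of the slow variable $Y$.

\subsection*{The Kramers--Langer formula.}
For fixed $\delta$ and $\e\to0$, the transition rate is given by the formula of Kramers and Langer \cite{Kr,La}, proved in \cite{BEGK,BGK,HKN}. The exponent is the height of the saddle, and $\delta$ enters only through an eigenvalue in the prefactor. If the saddle is unstable in a fast direction, this eigenvalue has a positive limit as $\delta\to0$. The formula then predicts a rate independent of $\delta$, although the slow variable has to travel to the saddle.

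\subsection*{Saddle point avoidance.}
Berezhkovskii and Zitserman \cite{BZ} explained this paradox. When $\delta$ is very small, the process does not wait for $Y$ to reach the saddle, and crosses a higher barrier in the fast direction. The limits $\e\to0$ and $\delta\to0$ therefore do not commute; see \cite{KD,KD2} for the resulting discussion and \cite{DT} for a detailed study of an example. In this literature the fast variable is eliminated formally, which leads to the diffusion equations with a sink of Agmon and Hopfield \cite{AH} and of Sumi and Marcus \cite{SM}. The reduction, and the fractional dependence of the rate on the friction which it predicts, are due to these authors.

The rigorous theory covers general, possibly degenerate, diffusion matrices \cite{BLM}, but in regimes where the transition passes through a saddle of $V$. An exponentially slow variable appears in \cite{PSV,ET}, where the potential does not depend on it. To our knowledge, neither the range of validity of the Kramers--Langer formula for \eqref{sde} nor a formula replacing it has been established.

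\subsection*{The joint limit.}
The relevant parameter is $a=\lim\e\log(1/\delta)$. We obtain three results. Theorem \ref{t1} gives the Arrhenius exponent for every double-well potential and every $a$. Theorem \ref{t2} locates the breakdown of the Kramers--Langer formula and gives the crossover profile. Theorem \ref{t3} gives the sharp rate on both sides of the threshold.

\subsection*{The method.}
We introduce a Lipschitz function $V_a$ which takes over the role of $V$. It yields Poincar\'e inequalities and cut-off functions with matching exponents. The bottleneck of $V_a$ is a chain of critical points of a frozen potential $V(\cdot,y^*)$, which act as resistances in series. After rescaling, the Dirichlet form converges to a variational problem with exponential weights.

The Poincar\'e inequalities adapt the path argument of \cite{HKS}, and the profile near a saddle is that of \cite{BEGK}. For transition times we follow \cite{LMS}: an energy bound and a local Poincar\'e inequality force the solution of a resolvent equation to be almost constant on each well.

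\section{Model and main results}

Let $\Omega=\Omega_1\times\Omega_2$, where $\Omega_1\subset\R^n$ and $\Omega_2\subset\R^d$ are closed boxes. Points are denoted by $z=(x,y)$, and the sets $\Omega_1\times\{y\}$ are called fibres. Topological notions are relative to $\Omega$ or to a fibre. Let $V$ be smooth in a neighborhood of $\Omega$. We assume that $V$ has exactly two local minima in $\Omega$, denoted by $m_\pm$, and that they are interior and non-degenerate. Set
\[
v=\max_\pm V(m_\pm),\qquad
Z_\pm=\frac{(2\pi\e)^{(n+d)/2}}{\sqrt{\det\nabla^2V(m_\pm)}}\;e^{-V(m_\pm)/\e}.
\]

The process \eqref{sde}, normally reflected at the boundary, is reversible for $\mu(dz)=e^{-V/\e}dz$. Its Dirichlet form is
\[
\D(f)=\e\int_\Omega\big(|\nabla_xf|^2+\delta\,|\nabla_yf|^2\big)\,d\mu,\qquad f\in H^1(\Omega).
\]
Denote by $\lambda_\e$ its spectral gap. Throughout the article,
\[
\delta=\delta_\e\to0,\qquad a_\e=\e\log(1/\delta_\e).
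\]
We write $b_\e\sim b'_\e$ if $b_\e/b_\e'\to1$. The letters $c$, $C$ stand for positive constants which do not depend on $\e$.

\subsection*{The exponent}
For $a\ge0$, let
\[
V_a(x,y)=\inf_\gamma\ \max\Big\{\max_{0\le t\le1}V(\gamma_t,y),\ V(\gamma_1,y)+a\Big\},
\]
where the infimum is over continuous paths $\gamma$ in $\Omega_1$ with $\gamma_0=x$. Let $H(a)$ be the infimum, over paths in $\Omega$ from $m_-$ to $m_+$, of the maximum of $V_a$ along the path. Thus $H_0=H(0)$ is the usual communication height. Denote by $W_\pm$ the component of $\{V<H_0\}$ which contains $m_\pm$.

\begin{thm}\label{t1}
If $a_\e\to a<\infty$, then $\ \lim_{\e\to0}\e\log(1/\lambda_\e)=\max\{a,\,H(a)-v\}$.
\end{thm}

\subsection*{The range of validity of the Kramers--Langer formula}
A non-degenerate interior critical point $x_i$ of $V(\cdot,y^*)$ continues to a smooth branch $x_i(y)$ for $y$ near $y^*$. We write
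\[
F_i(y)=V(x_i(y),y),\qquad A_i(y)=\nabla_x^2V(x_i(y),y).
\]
If $A_i(y)$ has exactly one negative eigenvalue, we denote it by $-\omega_i(y)$. Consider the following condition.

\smallskip\noindent{\bf (A1)} There is an interior non-degenerate saddle $z^*=(x_0,y^*)$ of index one, with $V(z^*)=H_0$. The set $\{V\le H_0\}\setminus\{z^*\}$ is the union of two disjoint, relatively open sets, one containing $m_-$ and the other $m_+$. The matrix $\nabla_x^2V(z^*)$ is invertible and has a negative eigenvalue.
\smallskip

Under (A1), the Schur complement $Q_0=\nabla^2F_0(y^*)$ is positive definite. As $\delta\to0$, the Kramers--Langer prediction for the gap is asymptotic to
\[
\lambda^\KL_\e=\mathsf C^\KL_\e\Big(\frac1{Z_-}+\frac1{Z_+}\Big),\qquad
\mathsf C^\KL_\e=\frac{\omega_0(y^*)}{2\pi}\,\frac{(2\pi\e)^{(n+d)/2}}{\sqrt{|\det\nabla^2V(z^*)|}}\;e^{-H_0/\e}.
\]
The two descending directions of $V(\cdot,y^*)$ at $x_0$ lead into components $M_\pm$ of $\{V(\cdot,y^*)<H_0\}$, labelled so that $M_\pm\times\{y^*\}\subset W_\pm$.

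\smallskip\noindent{\bf (A2)} The closure of $M_\pm$ lies in the interior of $\Omega_1$. It contains no critical point of $V(\cdot,y^*)$ at height $H_0$ other than $x_0$. The function $V(\cdot,y^*)$ has a unique minimizer $x_\pm$ in $M_\pm$, which is non-degenerate, and $p_\pm=\nabla_yV(x_\pm,y^*)\ne0$.
\smallskip

Let $\Delta_\pm=H_0-V(x_\pm,y^*)$ be the two barriers of the frozen potential, and let $\Delta=\min_\pm\Delta_\pm$.

\begin{thm}\label{t2}
Assume {\rm(A1)} and {\rm(A2)}. Let $\mathcal Y$ be a centered Gaussian vector with covariance $Q_0^{-1}$. For every choice of $\delta_\e\to0$,
\[
\frac{\lambda_\e}{\lambda_\e^\KL}
=\mathbb P\Big[\sqrt\e\,p_\sigma\cdot\mathcal Y<\Delta_\sigma-a_\e\ \text{ for }\sigma=\pm\Big]+o(1).
\]
In particular, $\lambda_\e\sim\lambda_\e^\KL$ if and only if $(\Delta-a_\e)/\sqrt\e\to+\infty$.
\end{thm}

\subsection*{The sharp rate}

\begin{defn}
The \emph{Eyring--Kramers law holds with constant} $\mathsf C_\e$ if the following two statements are true.
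\begin{enumerate}
\item $\lambda_\e\sim\mathsf C_\e(Z_-^{-1}+Z_+^{-1})$.
\item Start the process from $\mu$ conditioned on $W_-$, and let $\tau$ be the hitting time of a sufficiently small fixed closed ball around $m_+$. Then $\mathsf C_\e\tau/Z_-$ converges in law to a mean-one exponential variable, and its mean tends to one. The same holds with the signs exchanged.
\end{enumerate}
\end{defn}

The next definition replaces the assumption of a unique saddle. Fix $a\ge0$ and write $H=H(a)$, $K=\{V_a\le H\}$.

\begin{defn}\label{gate}
Let $y^*$ be an interior point of $\Omega_2$, and put $V^*=V(\cdot,y^*)$. A \emph{gate at level $a$} over $y^*$ consists of distinct non-degenerate critical points $x_1,\dots,x_k$ of $V^*$, $k\ge1$, and distinct components $M_1,\dots,M_{k-1}$ of $\{V^*<H\}$, with the following properties.

\smallskip\noindent{\bf (G1)} Each $x_i$ is \emph{fast} or \emph{slow}. A fast point has index one and height $H$, and its two descending directions lead into $M_{i-1}$ and $M_i$. Here $M_0$ (if $x_1$ is fast) and $M_k$ (if $x_k$ is fast) are components of $\{V^*<H\}$ on which $\inf V^*<H-a$. A slow point is a local minimum of height $H-a$ at which $\nabla_yV\ne0$. Only $x_1$ and $x_k$ may be slow, and only if $k\ge2$. A slow $x_1$ lies in $M_1$, and a slow $x_k$ in $M_{k-1}$.

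\smallskip\noindent{\bf (G2)} The set $\Sigma=\{x_1,\dots,x_k\}\cup\overline M_1\cup\dots\cup\overline M_{k-1}$ lies in the interior of $\Omega_1$. Apart from the $x_i$, it contains no point with $V^*\le H-a$ and no critical point with $V^*=H$.

\smallskip\noindent{\bf (G3)} Put $G_i^\alpha=F_i$ for fast $i$ and $G_i^\alpha=F_i+\alpha$ for slow $i$. Then $y^*$ is a strict local minimum of $\max_iG_i^a$.

\smallskip\noindent{\bf (G4)} With $\Sigma^*=\Sigma\times\{y^*\}$, the set $K\setminus\Sigma^*$ is the union of two disjoint, relatively open sets $K_-\ni m_-$ and $K_+\ni m_+$.
\end{defn}

A point $\hat y$ is \emph{regular at level $\alpha$} if the following hold:
\begin{itemize}
\item the values $G_i^\alpha(\hat y)$ are all equal;
\item the vectors $p_i=\nabla F_i(\hat y)$ span a space $E$ of dimension $k-1$, and $\sum_i s_ip_i=0$ for some weights $s_i>0$ with $\sum_i s_i=1$;
\item the restriction $Q$ of $\sum_is_i\nabla^2F_i(\hat y)$ to $E^\perp$ is positive definite.
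\end{itemize}
A gate is regular if $y^*$ is regular at level $a$.

Suppose that $\hat y$ is regular at level $\alpha$ and that $a_\e\to\alpha$. By the implicit function theorem, there are unique $y_\e\to\hat y$ and $s_i^\e\to s_i$ such that
\[
G_1^{a_\e}(y_\e)=\dots=G_k^{a_\e}(y_\e),\qquad \sum_is_i^\e\nabla F_i(y_\e)=0,\qquad\sum_is_i^\e=1.
\]
Define the weights
\[
w_i(y)=b_i\,\frac{(2\pi\e)^{n/2}}{\sqrt{|\det A_i(y)|}}\,e^{-F_i(y)/\e},\qquad
b_i=\begin{cases}\omega_i(y)/2\pi&i\text{ fast},\\ \delta/\e&i\text{ slow}.\end{cases}
\]
Let $\kappa=1$ if $k=1$. For $k\ge2$, let
\begin{equation}\label{cell}
\kappa=\inf\Big\{\sum_{i\text{ fast}}\int_Eu_i^2\,e^{-p_i\cdot\xi}\,d\xi+\sum_{i\text{ slow}}\int_E|\nabla u_i|^2e^{-p_i\cdot\xi}\,d\xi\Big\},
\end{equation}
where the infimum is over $u_i\in L^2(E,e^{-p_i\cdot\xi}d\xi)$ with $\sum_iu_i=1$. Finally, set
\begin{equation}\label{const}
\mathsf C_\e=\kappa\;\frac{\e^{k-1}(2\pi\e)^{(d-k+1)/2}}{\sqrt{\det Q}}\ \prod_{i=1}^kw_i(y_\e)^{s_i^\e},
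\end{equation}
with $\det Q=1$ if $E^\perp=\{0\}$.

\begin{thm}\label{t3}
Assume that $a_\e\to a$ and that there is a regular gate at level $a$. Then $0<\kappa<\infty$, and the Eyring--Kramers law holds with the constant \eqref{const}. For $k=2$ and $\ell=|p_1-p_2|$,
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\ell^{-1}\,\Gamma(s_1)\Gamma(s_2)&\text{if both points are fast},\\
\ell^{2s_1-1}\,\Gamma(s_1)/\Gamma(s_2)&\text{if $x_1$ is slow and $x_2$ is fast},\\
\ell\,/\,[\Gamma(s_1)\Gamma(s_2)]&\text{if both points are slow}.
\end{cases}
\end{equation}
\end{thm}

For $k=1$, \eqref{const} is the Kramers--Langer constant. In general, let $s$ be the sum of the $s_i$ over the slow points. The common value of the $G_i^{a_\e}(y_\e)$ has derivative $s+o(1)$ with respect to $a_\e$. Hence, multiplying $\delta$ by a fixed $t>0$ multiplies the rate by $t^s+o(1)$. The next result shows that fractional values of $s$ do occur beyond the threshold of Theorem \ref{t2}.

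\begin{cor}\label{cor}
Assume {\rm(A1)}, {\rm(A2)} and $\Delta_-<\Delta_+$. There is $\theta>0$ such that, whenever $a_\e\to a\in(\Delta,\Delta+\theta)$, the slow branch $x_-(\cdot)$ and the fast branch $x_0(\cdot)$ have a regular point at level $a$ near $y^*$. The Eyring--Kramers law holds with the corresponding constant \eqref{const}, and
\[
s=\frac{a-\Delta}{p_-\cdot Q_0^{-1}p_-}+O\big((a-\Delta)^2\big).
\]
\end{cor}

\begin{rem}
Theorem \ref{t1} needs no assumption on the bottleneck, but the sharp results do. We do not compute the prefactor at a saddle where $\nabla_x^2V$ is positive definite, a case in which no anomaly is predicted for moderate anisotropy \cite{KD2}. Nor do we compute it when $H(a)\le v+a$, where the gap has the exponential order of $\delta$. In Section \ref{sex} we verify the hypotheses for the classical model of \cite{DT}, at every value of $a$ but one.
\end{rem}

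\section{Proof of Theorem \ref{t1}}

In this section, we derive the basic estimates on $V_a$ and reduce all the results to the study of one variational quantity. Let $\iota_\e=|a_\e-a|$. The norm and the scalar product are those of $L^2(\mu)$. Denote by $f_\pm$ the Lebesgue average of $f$ over the ball of radius $\e$ around $m_\pm$, and let
\[
\Cp=\inf\{\D(f):f_-=0,\ f_+=1\}.
\]

\begin{lem}\label{l1}
\begin{enumerate}
\item $V\le V_a\le V+a$, and $V_a$ is Lipschitz in $(z,a)$. Moreover, $\nabla_xV_a=0$ on the open set $\{V_a>V\}$.
\item $V_a(x,y)\le h$ if and only if $x$ belongs to a component of $\{V(\cdot,y)\le h\}$ which meets $\{V(\cdot,y)\le h-a\}$.
\item Every component of $\{V_a<h\}$ contains a minimum $m_\sigma$ with $V(m_\sigma)+a<h$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds and the Lipschitz property in $(y,a)$ are clear. If $V(\cdot,y)\le h$ on the segment $[x,x']$, then $V_a(x',y)\le\max\{h,V_a(x,y)\}$, and the same holds with $x$ and $x'$ exchanged. This gives the Lipschitz property in $x$. It also shows that $V_a(\cdot,y)$ is locally constant where $V_a>V$. Assertion (2) holds because a decreasing intersection of compact connected sets is connected.

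A point of $\{V_a<h\}$ is joined, in its fibre and within this set, to a point of $\{V<h-a\}\subset\{V_a<h\}$. Each component of $\{V<h-a\}$ contains a local minimum of $V$. This proves (3).
\end{proof}

By (1), if $\chi$ is a Lipschitz function which is constant on $(-\infty,h]$, then
\begin{equation}\label{cut}
\D(\chi(V_a))\le C\e\big(e^{-h/\e}+\delta\,e^{-(h-a)/\e}\big)\le C\e\,e^{-(h-\iota_\e)/\e}.
\end{equation}
The next lemma is the matching Poincar\'e inequality.

\begin{lem}\label{l2}
Let $S$ be a compact subset of a component of $\{V_a<h\}$. There is $c>0$ such that, for small $\e$ and all $f$,
\[
\inf_{t\in\R}\int_S(f-t)^2\,dz\le e^{(h-c+\iota_\e)/\e}\,\D(f).
\]
\end{lem}

\begin{proof}
Let $V_a(x,y)<h$. Covering a path from the definition of $V_a$, we find a connected finite union $O\ni x$ of open boxes, a box $O'\subset O$, an open box $P\ni y$ and $c>0$ such that
\[
V\le h-2c\ \text{ on }O\times P,\qquad V+a\le h-2c\ \text{ on }O'\times P.
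\]
Let $g(y)$ be the average of $f(\cdot,y)$ over $O'$. The Poincar\'e inequalities for $f(\cdot,y)$ on $O$ and for $g$ on $P$ give
\[
\inf_t\int_{O\times P}(f-t)^2\,dz\le C\int_{O\times P}|\nabla_xf|^2dz+C\int_{O'\times P}|\nabla_yf|^2dz .
\]
The right-hand side is at most $C\e^{-1}e^{(h-2c+\iota_\e)/\e}\D(f)$. Now cover $S$ by finitely many sets $O\times P$ whose union is connected, and compare the optimal constants $t$ on the overlaps.
\end{proof}

\begin{lem}\label{l3}
Assume that $a_\e\to a$, and fix a small $\eta>0$. There is a partition $\Omega=\Omega_-\cup\Omega_+$ such that $\Omega_\pm$ coincides with $W_\pm$ on $\{V\le v+\eta\}$ and, for small $\e$ and all $f$,
\[
\|f-f_-\mathbf 1_{\Omega_-}-f_+\mathbf 1_{\Omega_+}\|^2\le e^{(a+3\eta)/\e}\,\D(f).
\]
In particular, $\mu(\Omega_\pm)\sim\mu(W_\pm)\sim Z_\pm$.
\end{lem}

\begin{proof}
Let $v+3\eta<H_0$ and fix $z\in\Omega$. The component $O_z$ of $\{V<V(z)+\eta\}$ containing $z$ contains a minimum $m_{\sigma(z)}$. On $O_z$ we have $V_a<V(z)+a+\eta$. Let $S_z\subset O_z$ be a compact neighborhood of $z$ on which $V>V(z)-\eta$. Lemma \ref{l2}, applied to the union of $S_z$ and a ball around $m_{\sigma(z)}$, yields
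\[
\int_{S_z}(f-f_{\sigma(z)})^2\,d\mu\le e^{(a+2\eta)/\e}\D(f).
\]
Take a finite subcover, make it disjoint, and assign the piece of $S_z$ to $\Omega_{\sigma(z)}$. If $S_z$ meets $\{V\le v+\eta\}$, then $V(z)+\eta<H_0$, so that $O_z\subset W_{\sigma(z)}$. The last claim follows from Laplace's method.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The quantity $\lambda_\e^{-1/2}$ is the supremum of $\inf_t\|f-t\|$ over all $f$ with $\D(f)=1$. Put $\bar Z=\mu(\Omega_-)\mu(\Omega_+)/\mu(\Omega)$. Lemma \ref{l3} gives
\begin{equation}\label{gap}
\big|\lambda_\e^{-1/2}-(\bar Z/\Cp)^{1/2}\big|\le e^{(a+3\eta)/2\e},\qquad \bar Z^{-1}\sim Z_-^{-1}+Z_+^{-1}.
\end{equation}
By Lemma \ref{l2}, $\liminf\e\log\Cp\ge-H(a)$.

Suppose that $H(a)>v+a$, and fix $v+a<h<h'<H(a)$. Let $\chi=1$ on $(-\infty,h]$ and $\chi=0$ on $[h',\infty)$. Take $f=\chi(V_a)$ on the component of $m_+$ in $\{V_a<H(a)\}$, and $f=0$ elsewhere. By \eqref{cut}, $\limsup\e\log\Cp\le-h$. Hence $\e\log\Cp\to-H(a)$, and \eqref{gap} shows that
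\begin{equation}\label{gap2}
\lambda_\e\sim\Cp\,(Z_-^{-1}+Z_+^{-1}).
\end{equation}

If $H(a)\le v+a$, then \eqref{gap} gives $\limsup\e\log(1/\lambda_\e)\le a$. On the other hand, the first coordinate of $y$ has variance at least $c\e$ under the normalized measure. Using it as a test function, we get $\lambda_\e\le C\delta$.
\end{proof}

We call $f$ a \emph{trial function} if it equals $0$ near $m_-$ and $1$ near $m_+$, on neighborhoods which do not depend on $\e$.

\begin{prop}\label{p1}
Assume that $a_\e\to a$ and $H(a)>v+a$, and that there are trial functions $f_\e$ with $\D(f_\e)\sim\Cp$. Then the Eyring--Kramers law holds with constant $\Cp$.
\end{prop}

\begin{proof}
By \eqref{gap2}, only the hitting time has to be considered. Choose $\eta$ so small that $e^{(a+4\eta)/\e}\Cp/Z_-\to0$. Let $L$ be the generator of the process killed on the target ball. Let $\Lambda$ be the lowest eigenvalue of $-L$, and $\varphi\ge0$ the normalized eigenfunction.

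Functions in the form domain of $L$ satisfy $f_+=0$ and $f_-^2\le\D(f)/\Cp$. Lemma \ref{l3} thus gives $\Lambda\ge(1-o(1))\Cp/Z_-$. The function $1-f_\e$ gives the reverse bound. Applying Lemma \ref{l3} to $\varphi$, we obtain
\[
\Lambda\sim\Cp/Z_-,\qquad \|\sqrt{Z_-}\,\varphi-\mathbf 1_{\Omega_-}\|=o(\sqrt{Z_-}).
\]

Fix $q\ge0$. Let $\rho=\mathbf 1_{W_-}/\mu(W_-)$ and $u=(q\Lambda-L)^{-1}\rho\ge0$. We have $\|\rho\|\sim Z_-^{-1/2}$, and the resolvent has norm at most $1/\Lambda$. The previous display therefore yields
\[
\Lambda\langle u,\mathbf 1_{\Omega_-}\rangle=\frac{\sqrt{Z_-}\,\langle\rho,\varphi\rangle}{1+q}+o(1)\longrightarrow\frac1{1+q}.
\]

It remains to control $u$ on $\Omega_+$. Testing the equation for $u$ against $u\wedge t$ gives $\D(u\wedge t)\le t$. By Lemma \ref{l3},
\[
\mu(\Omega_+\cap\{u>t\})\le e^{(a+3\eta)/\e}/t .
\]
The left-hand side is also at most $e^{C/\e}\min\{1,t^{-2}\}$. Integrating in $t$, we get $\langle u,\mathbf 1_{\Omega_+}\rangle\le C\e^{-1}e^{(a+3\eta)/\e}=o(1/\Lambda)$. Thus
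\[
\Lambda\,\mathbb E\Big[\int_0^\tau e^{-q\Lambda t}dt\Big]=\Lambda\langle u,1\rangle\longrightarrow\frac1{1+q}.
\]
The case $q=0$ gives the mean of $\tau$, and the cases $q>0$ give its Laplace transform.
\end{proof}

\section{The geometry of a gate}\label{sgeo}

In this section and the next one, we fix a gate at level $a$ and write $G_i=G_i^a$. Denote by $B$ the closed ball of radius $r$ around $y^*$. The radius $r$ is chosen small after all the objects which depend only on the gate.

Let $i$ be fast. By the Morse lemma with parameters \cite[Lemma C.6.1]{Ho}, near $(x_i,y^*)$ there is a smooth function $\mathsf v=x-x_i(y)+O(|x-x_i(y)|^2)$ such that $V=F_i+\frac12\,\mathsf v\cdot A_i\mathsf v$. Decompose $\mathsf v$ into its component along the unstable unit eigenvector $e_i(y)$ and its orthogonal part $\mathsf v^\perp$. With $\zeta_i=\sqrt{\omega_i}\,\mathsf v\cdot e_i$,
\begin{equation}\label{morse}
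V=F_i(y)-\tfrac12\zeta_i^2+\tfrac12\,\mathsf v^\perp\cdot A_i(y)\,\mathsf v^\perp .
\end{equation}
We orient $e_i$ so that $\zeta_i>0$ on the side of $M_i$.

By (G2), the set $\{V^*\le H\}$ coincides with $\Sigma$ near every point of $\Sigma$, except near a fast $x_1$ or $x_k$. We can thus choose a compact neighborhood $X$ of $\Sigma$ such that
\[
X\cap\{V^*\le H\}=\Sigma\cup T_-\cup T_+ .
\]
Here $T_-$ is a piece, without its vertex, of the cone at $x_1$ on the side of $M_0$; it is empty if $x_1$ is slow. The set $T_+$ is defined in the same way at $x_k$. If $a>0$, we take $X$ so thin that $V^*>H-a$ on $X$ except at the slow points. If $a=0$, then $k=1$, and we take for $X$ a small ball containing no local minimum of $V(\cdot,y)$ for $y\in B$. We may assume that $N=X\times B$ does not contain $m_\pm$.

Removing a fast $x_i$ splits $X\cap\{V^*\le H\}$ into two relatively open parts, before and after $x_i$ in the chain. Extend $\zeta_i$ smoothly to $N$ so that, over $y^*$, it is negative on the first part and positive on the second. For slow points, set $\zeta_1\equiv1$ and $\zeta_k\equiv-1$.

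Let $U_i\subset X$ be small disjoint closed balls around the $x_i$. For fast $i$, we require that \eqref{morse} holds on $U_i\times B$. For slow $i$, we require that $V(\cdot,y)$ is uniformly convex and less than $H$ on $U_i$. By compactness, for small $r$ and $\eta$,
\begin{equation}\label{away}
|\zeta_i|\ge c\quad\text{on }\big((X\setminus U_i)\times B\big)\cap\{V\le H+2\eta\}.
\end{equation}

Finally, we define the two ends of the gate. If $x_1$ is fast, let $S_-=(M_0\cup T_-)\times\{y^*\}$. If $x_1$ is slow, let $S_-$ be the set $\{V\le H-a\}$ in a small neighborhood of $(x_1,y^*)$, with this point removed. In the second case $\nabla V\ne0$ there, so $S_-$ is a half-ball minus its center. In both cases, $S_-$ is a connected subset of $K\setminus\Sigma^*$. Define $S_+$ in the same way.

\begin{lem}\label{l4}
After reversing the numbering if necessary, $S_\pm\subset K_\pm$, and the following holds for small $r$. If $(x,y)\in K_\pm\cap N$, then $\pm\zeta_i(x,y)>0$ for every $i$ which maximizes $G_i(y)$.

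Moreover, $H>v+a$, and the points of $S_\pm$ at which $V_a<H$ lie in the component of $m_\pm$ in $\{V_a<H\}$.
\end{lem}

\begin{proof}
Each of the sets $S_\pm$ lies in one of $K_-$, $K_+$; call it $K(S_\pm)$. We claim that for every $(x,y)\in(K\cap N)\setminus\Sigma^*$ there is a sign $\sigma$ such that $(x,y)\in K(S_\sigma)$ and $\sigma\zeta_i(x,y)>0$ for all maximizers $i$. For $y=y^*$ this is clear, because $x\in T_-\cup T_+$.

Let $y\ne y^*$. By (G3), every maximizer $i$ has $G_i(y)>H$. Let $\mathcal K$ be the component of $X\cap\{V(\cdot,y)\le H\}$ containing $x$. By Lemma \ref{l1}(2), $\mathcal K\times\{y\}$ is a connected subset of $K\setminus\Sigma^*$. By \eqref{morse} and \eqref{away}, $\zeta_i(\cdot,y)$ does not vanish on $\mathcal K$ when $G_i(y)>H$. It is therefore enough to verify the claim at one point $x'$ of $\mathcal K$.

Suppose that $\mathcal K$ meets $\partial X$ at $x'$. For small $r$, the point $(x',y)$ is close to the compact set $((T_-\cup T_+)\cap\partial X)\times\{y^*\}$. The claim follows because $K_\pm$ are relatively open and the $\zeta_i$ are continuous.

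Otherwise, $\mathcal K$ is a component of $\{V(\cdot,y)\le H\}$. By Lemma \ref{l1}(2), it contains a local minimum $x'$ of $V(\cdot,y)$ with $V(x',y)\le H-a$. By the choice of $X$, for small $r$ the point $x'$ is close to a slow point, say $x_1$. Then $(x',y)\in S_-$. Also $G_1(y)\le H$, so that $1$ is not a maximizer, and $\zeta_i(x',y)<0$ for $i\ge2$. This proves the claim.

If $K(S_-)=K(S_+)$, the other one of the sets $K_\pm$ does not meet $N$, and is therefore open and closed in $K$. This is impossible, since $m_-$ and $m_+$ lie in the same component of $K$. The first assertions follow.

By (G1) and (G2), $V_a\ge H$ on $\Sigma^*$. The set $S_\pm$ contains points with $V_a<H$, and the component of $\{V_a<H\}$ through such a point lies in $K_\pm$. It remains to apply Lemma \ref{l1}(3).
\end{proof}

\section{Elimination of the fast variable}

We now compare $\D$ with a form which involves only the slow variable. For functions $u_1,\dots,u_k$ on $B$, let
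\[
J_\e(u)=\sum_{i\text{ fast}}\int_Bw_i\,u_i^2\,dy+\sum_{i\text{ slow}}\int_Bw_i\,|\e\nabla u_i|^2\,dy .
\]
Both propositions below hold for every sufficiently small $r$, every sufficiently small $\theta>0$ depending on $r$, and whenever $|a_\e-a|\le\theta$.

\subsection{Upper bound}

\begin{prop}\label{pup}
Let $u_i=u_i^\e$ satisfy $\sum_iu_i=1$ and $|u_i|+\e|\nabla u_i|\le C$. Assume that $u_i(y)=0$ whenever $G_i(y)<\max_jG_j(y)-2\theta$. Then there is a trial function $f$ with
\[
\D(f)\le(1+o(1))\,J_\e(u)+e^{-(H+3\theta)/\e}.
\]
\end{prop}

\begin{proof}
Let $\Psi$ be the distribution function of a centered Gaussian variable of variance $\e$, conditioned on $[-\e^{1/3},\e^{1/3}]$. On $N$, set
\[
\psi_i=\Psi(\zeta_i),\qquad \tilde f(x,y)=\sum_iu_i(y)\,\psi_i(x,y).
\]

The sets $K_\pm\setminus\operatorname{int}N$ are compact and disjoint. By Lemma \ref{l4} and compactness, they have disjoint open neighborhoods $\mathcal O_\pm$ with the following property for some $c>0$. On $\mathcal O_\pm\cap N$, we have $\pm\zeta_i\ge c$ for every $i$ with $G_i\ge\max_jG_j-c$. If $2\theta<c$ and $\e$ is small, then $\tilde f=0$ on $\mathcal O_-\cap N$ and $\tilde f=1$ on $\mathcal O_+\cap N$. We may therefore extend $\tilde f$ by $0$ on $\mathcal O_-$ and by $1$ on $\mathcal O_+$.

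The function $\tilde f$ is now defined on a neighborhood of $K$ which does not depend on $\e$. For small $\eta$, this neighborhood contains $\mathcal O=\{V_a\le H+2\eta\}$. Let $f=\chi(\,V_a)\tilde f$, where $\chi=1$ on $(-\infty,H+\eta]$ and $\chi=0$ on $[H+2\eta,\infty)$. This is a trial function. By Young's inequality and \eqref{cut}, $\D(f)$ is at most $1+\e$ times the energy of $\tilde f$ on $\mathcal O\cap N$, plus $Ce^{-(H+\eta-\theta)/\e}$.

By \eqref{away}, on $\mathcal O\cap N$ the gradient of $\psi_i$ vanishes unless $i$ is fast and $x\in U_i$. By \eqref{morse} and Laplace's method, uniformly in $y\in B$,
\[
\e\int_{U_i}|\nabla_x\psi_i|^2e^{-V/\e}dx\sim w_i(y).
\]
Thus $\nabla_x\tilde f$ produces the fast terms of $J_\e$.

We turn to $\nabla_y\tilde f=\sum_iu_i\nabla_y\psi_i+\sum_i\psi_i\nabla u_i$. Since $|\nabla_y\psi_i|\le C|\nabla_x\psi_i|$, the first sum contributes $O(\delta)J_\e(u)$. For slow $i$ and $x\in U_i$, the first sum vanishes and the second equals $\pm\nabla u_i$. Moreover,
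\begin{equation}\label{slowmass}
\delta\e\int_{U_i}e^{-V/\e}dx\sim\e^2w_i(y).
\end{equation}
This produces the slow terms of $J_\e$. If $a>0$, then $V\ge H-a+c$ on the rest of $N$, where the second sum contributes at most $C\e^{-1}e^{-(H+c-\theta)/\e}$. If $a=0$, then $u_1=1$ and the second sum vanishes. It remains to take $5\theta\le\min\{\eta,c\}$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{plow}
Let $f$ be smooth, with $f_-=0$, $f_+=1$ and $\D(f)\le e^{-(H-2\theta)/\e}$. There are functions $u_1,\dots,u_k$ on $B$, and functions $\alpha_i$ for slow $i$, such that
\begin{gather}
J_\e(u)\le(1+o(1))\,\D(f),\qquad \int_Bw_i\,(u_i-\alpha_i)^2dy\le C\,\D(f)\quad(i\text{ slow}),\label{low1}\\
\int_B\Big(1-\sum_iu_i\Big)^2dy+\sum_{i\text{ slow}}\int_B\alpha_i^2\,dy\le e^{-\theta/\e}.\label{low2}
\end{gather}
\end{prop}

\begin{proof}
We set $u_i=g_i^+-g_i^-$, where the functions $g_i^\pm$ are defined below.

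\smallskip\noindent\emph{Fast points.}
Use the coordinates $(\zeta_i,\mathsf v^\perp)$ in $U_i$, and fix a small $\varrho>0$, independent of $r$. Let $g_i^\pm(y)$ be the average of $f(\pm t,\mathsf v^\perp,y)$, where $t$ is uniform on $[\varrho,2\varrho]$ and $\mathsf v^\perp$ has density proportional to $\exp(-\mathsf v^\perp\cdot A_i\mathsf v^\perp/2\e)$ on $\{|\mathsf v^\perp|\le\e^{1/3}\}$. Let $\mathcal J$ be the Jacobian of $x$ with respect to these coordinates. By the Cauchy--Schwarz inequality, $|f(t,\mathsf v^\perp,y)-f(-t,\mathsf v^\perp,y)|^2$ is at most
\[
\int_{-2\varrho}^{2\varrho}|\nabla_xf|^2e^{\zeta^2/2\e}\mathcal J\,d\zeta\ \int_{-2\varrho}^{2\varrho}|\partial_\zeta x|^2\mathcal J^{-1}e^{-\zeta^2/2\e}\,d\zeta .
\]
The second factor is asymptotic to $\sqrt{2\pi\e/\omega_i}$. Averaging and using \eqref{morse}, we get
\begin{equation}\label{lf}
w_iu_i^2\le(1+o(1))\,\e\int_{U_i}|\nabla_xf|^2e^{-V/\e}dx .
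\end{equation}

\smallskip\noindent\emph{Slow points.}
Let $\nu_y$ be the probability measure on $U_i$ with density proportional to $e^{-V(\cdot,y)/\e}$, and put $g(y)=\int f\,d\nu_y$. For a slow $x_1$, set $g_1^-=0$ and $g_1^+=g$. For a slow $x_k$, set $g_k^-=g$ and $g_k^+=1$. We have
\[
\e\nabla g=\e\int\nabla_yf\,d\nu_y-\operatorname{Cov}_{\nu_y}(f,\nabla_yV).
\]
By uniform convexity and the Brascamp--Lieb inequality \cite{BL}, $\operatorname{Var}_{\nu_y}(h)\le C\e\int|\nabla_xh|^2d\nu_y$ for every $h$. The square of the covariance is thus at most $C\e^2\int|\nabla_xf|^2d\nu_y$. By \eqref{slowmass} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ls}
w_i|\e\nabla u_i|^2\le(1+C\delta+o(1))\,\e\int_{U_i}\big(|\nabla_xf|^2+\delta|\nabla_yf|^2\big)e^{-V/\e}dx .
\end{equation}
Since the balls $U_i$ are disjoint and $\delta\to0$, \eqref{lf} and \eqref{ls} give the first bound in \eqref{low1}.

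\smallskip\noindent\emph{The links.}
Write
\[
1-\sum_iu_i=g_1^-+\sum_{j=1}^{k-1}(g_{j+1}^--g_j^+)+(1-g_k^+).
\]
For $1\le j<k$, both $g_j^+$ and $g_{j+1}^-$ are averages of $f(\cdot,y)$. The densities are bounded by a power of $1/\e$, and are supported in a fixed connected finite union of boxes $O_j\Subset M_j$. For small $r$, $V\le H-2c$ on $O_j\times B$. The Poincar\'e inequality in $O_j$ gives
\[
\int_B(g_{j+1}^--g_j^+)^2dy\le e^{(H-c)/\e}\D(f).
\]
If $x_1$ is fast, $g_1^-$ is a similar average over a set $O_0\Subset M_0$. By Lemma \ref{l4}, for small $r$ the set $\overline O_0\times B$ lies in the component of $m_-$ in $\{V_a<H\}$. As $f_-=0$, Lemma \ref{l2} gives $\int_B(g_1^-)^2dy\le e^{(H-c+\theta)/\e}\D(f)$. The term $1-g_k^+$ is handled in the same way. All these bounds are $o(e^{-\theta/\e})$ if $5\theta\le c$.

\smallskip\noindent\emph{The slow ends.}
Suppose that $x_1$ is slow; the argument for $x_k$ is identical. Write $y=y^*+te+y'$, where $e$ is the unit vector along $\nabla F_1(y^*)$ and $y'\perp e$. For small $r$, the function $u_1$ is defined, and \eqref{ls} holds, on the cylinder $\{|t|\le2r,\ |y'|\le r\}$. On this cylinder, $\partial_t\log w_1\le-c/\e$.

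On the part $P$ of the cylinder where $-2r\le t\le-r$, we have $F_1+a<H$. By Lemma \ref{l4}, $U_1\times P$ is a compact subset of the component of $m_-$ in $\{V_a<H\}$. Lemma \ref{l2} then gives $\int_Pu_1^2\,dy=o(e^{-\theta/\e})$ for small $\theta$. Let $\alpha_1(y')$ be the average of $u_1$ over $t\in[-2r,-r]$. This completes the proof of \eqref{low2}.

Finally, if $w'\le-\gamma w$ on $[t_0,t_1]$ and $h(t_0)=0$, an integration by parts gives Hardy's inequality
\begin{equation}\label{hardy}
\int_{t_0}^{t_1}w\,h^2\,dt\le\frac4{\gamma^2}\int_{t_0}^{t_1}w\,(h')^2\,dt .
\end{equation}
Apply it with $w=w_1$ and $h=u_1-u_1|_{t=t_0}$. Average over $t_0\in[-2r,-r]$, integrate in $y'$ and use \eqref{ls}. This gives the second bound in \eqref{low1}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We prove a slightly more general statement, which also yields Corollary \ref{cor}. Let $B$ and $\theta$ be as in the previous section. Decrease $\theta$ so that $H(\alpha)>v+\alpha$ for $|\alpha-a|\le\theta$.

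\begin{prop}\label{preg}
Assume that $a_\e\to\alpha$, where $|\alpha-a|<\theta$. Suppose that $\max_iG_i^\alpha$ has a unique minimizer $\hat y$ in $B$, which is interior and regular at level $\alpha$. Then $0<\kappa<\infty$, and the Eyring--Kramers law holds with the constant \eqref{const}.
\end{prop}

\begin{proof}
For $k=1$, the variable $\xi$ below is absent and $u_1=1$ in the upper bound.

\smallskip\noindent\emph{The constant $\kappa$.}
Since the $p_i$ span $E$ and $\sum_i s_ip_i=0$, we have $\max_ip_i\cdot\xi\ge c|\xi|$ on $E$. Fix a smooth $\vartheta:\R\to[0,1]$ which vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Let $\bar u_i$ be the functions $\prod_j\vartheta((p_i-p_j)\cdot\xi)$, normalized to have sum one. They have bounded gradients, and $p_i\cdot\xi\ge\max_jp_j\cdot\xi-1$ on the support of $\bar u_i$. Hence $\kappa<\infty$.

By Hardy's inequality in the direction $p_i$, each slow term of \eqref{cell} dominates a multiple of $\int u_i^2e^{-p_i\cdot\xi}$. Since $\sum_iu_i^2e^{-p_i\cdot\xi}\ge(\sum_ie^{p_i\cdot\xi})^{-1}$, we get $\kappa>0$. Cutting off and mollifying $u-\bar u$ shows that the infimum in \eqref{cell} may be restricted to families with $u-\bar u\in C_c^\infty$.

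\smallskip\noindent\emph{Rescaling.}
Define $\Xi(y)\in E$ by
\[
(p_i-p_k)\cdot\Xi(y)=G_i^{a_\e}(y)-G_k^{a_\e}(y),\qquad i<k,
\]
and let $\Upsilon(y)$ be the orthogonal projection of $y-y_\e$ on $E^\perp$. The map $(\Xi,\Upsilon)$ sends $y_\e$ to $0$, and its differential at $\hat y$ is the identity. It is therefore a chart on a fixed ball $B'$ around $\hat y$.

Put $\Phi=\sum_is_i^\e G_i^{a_\e}$ and $\bar p=\sum_is_i^\e p_i$. Then $\bar p\to0$, $\nabla\Phi(y_\e)=0$, and $G_i^{a_\e}-\Phi=(p_i-\bar p)\cdot\Xi$. Let $\bar w=\prod_iw_i(y_\e)^{s_i^\e}$. The equations
\[
(p_i-\bar p)\cdot\xi_\e=\log(w_i(y_\e)/\bar w),\qquad1\le i\le k,
\]
have a unique solution $\xi_\e\in E$, because both sides have mean zero for the weights $s_i^\e$. Moreover, $|\xi_\e|=O(\log(1/\e))$. Introduce the variables
\[
\xi=\Xi/\e-\xi_\e,\qquad \upsilon=\Upsilon/\sqrt\e .
\]
Up to a factor which is bounded and tends to one as $y-y_\e\to0$, we have
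\begin{equation}\label{scal}
w_i(y)/\bar w=\exp\big\{-(p_i-\bar p)\cdot\xi-[\Phi(y)-\Phi(y_\e)]/\e\big\}.
\end{equation}
By Taylor's formula, locally uniformly in $(\xi,\upsilon)$,
\begin{equation}\label{lim}
\frac{w_i}{\bar w}\to e^{-p_i\cdot\xi-\upsilon\cdot Q\upsilon/2},\qquad
dy=(1+o(1))\,\e^{k-1}\e^{(d-k+1)/2}\,d\xi\,d\upsilon .
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Take $u$ in \eqref{cell} with $u-\bar u\in C_c^\infty$, and consider the functions $u_i(\xi(y))$, which are defined on all of $B$. On the support of $u_i$,
\[
G_i^{a_\e}\ge\max_jG_j^{a_\e}-O(\e\log(1/\e)).
\]
Proposition \ref{pup} therefore applies. Since $\hat y$ is the unique minimizer, the contribution of $B\setminus B'$ to $J_\e$ is exponentially smaller than $\bar w$.

If $B'$ is small, then $\Phi-\Phi(y_\e)\ge c|\Upsilon|^2-C|\Xi|^2$ on $B'$, and $C|\Xi|^2/\e$ is at most a small multiple of $|\xi|$ plus $o(1)$. Hence, on the support of $u_i$, the right-hand side of \eqref{scal} is at most $Ce^{-c|\xi|-c|\upsilon|^2}$. Also, $|\e\nabla_yu_i|\le C|\nabla_\xi u_i|$, and the constant tends to one locally uniformly. By \eqref{lim} and dominated convergence, $J_\e(u)/\mathsf C_\e$ converges to the energy of $u$ in \eqref{cell} divided by $\kappa$.

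By (G3), the minimum of $\max_iG_i^\alpha$ on $B$ is within $\theta$ of $H$. Thus $|\e\log\mathsf C_\e+H|\le\theta+o(1)$, and the error term of Proposition \ref{pup} is $o(\mathsf C_\e)$. Optimizing in $u$ along a diagonal sequence, we obtain trial functions with $\D(f_\e)\le(1+o(1))\mathsf C_\e$.

\smallskip\noindent\emph{Lower bound.}
Apply Proposition \ref{plow} to smooth functions $f$ with $f_-=0$, $f_+=1$ and $\D(f)\sim\Cp\le(1+o(1))\mathsf C_\e$. Express the $u_i$ in the variables $(\xi,\upsilon)$. By \eqref{low2}, $\alpha_i\to0$ and $\sum_iu_i\to1$ in $L^2_{\rm loc}$. By \eqref{low1} and \eqref{lim}, the $u_i$ are bounded in $L^2_{\rm loc}$, and so are the $\nabla_\xi u_i$ for slow $i$.

Take a subsequence along which $\Cp/\mathsf C_\e$ tends to its lower limit and the $u_i$ converge weakly to functions $u_i^*$. Then $\sum_iu_i^*=1$. By \eqref{low1} and lower semicontinuity, each $u_i^*$ is square integrable for the weight $e^{-p_i\cdot\xi-\upsilon\cdot Q\upsilon/2}$. Hence, for almost every $\upsilon$, the family $u^*(\cdot,\upsilon)$ is admissible in \eqref{cell}, and its energy is at least $\kappa$. Integrating in $\upsilon$ and using the first bound in \eqref{low1}, we get $\liminf\Cp/\mathsf C_\e\ge1$. Proposition \ref{p1} completes the proof.
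\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By (G3), Proposition \ref{preg} applies with $\alpha=a$ and $\hat y=y^*$. It remains to prove \eqref{kappa}. Parametrize the line $E$ by $t=(p_1-p_2)\cdot\xi$. Then $p_1\cdot\xi=s_2t$, $p_2\cdot\xi=-s_1t$ and $d\xi=dt/\ell$.

If both points are fast, pointwise minimization gives
\[
\kappa=\ell^{-1}\int_\R\frac{dt}{e^{s_2t}+e^{-s_1t}}=\ell^{-1}\Gamma(s_1)\Gamma(s_2).
\]
If both are slow, $u_1$ goes from $0$ to $1$, and the Cauchy--Schwarz inequality, with its equality case, gives
\[
\kappa=\ell\,\Big(\int_\R\frac{dt}{e^{-s_2t}+e^{s_1t}}\Big)^{-1}=\frac\ell{\Gamma(s_1)\Gamma(s_2)} .
\]

In the mixed case, translate $t$ by $2\log\ell$. Then $\kappa$ is $\ell^{2s_1-1}$ times the infimum of $\int(e^{-s_2t}g'^2+e^{s_1t}g^2)\,dt$, where $g=u_2$. The function
\[
g(t)=\frac1{\Gamma(s_2)}\int_0^\infty q^{s_2-1}e^{-q-e^t/q}\,dq
\]
is admissible, and the substitution $q\mapsto e^t/q$ shows that
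\[
-e^{-s_2t}g'(t)=\frac1{\Gamma(s_2)}\int_0^\infty q^{s_1-1}e^{-q-e^t/q}\,dq,\qquad (e^{-s_2t}g')'=e^{s_1t}g .
\]
Thus $g$ solves the Euler--Lagrange equation and is the minimizer. By integration by parts, its energy is $\lim_{t\to-\infty}-e^{-s_2t}g'(t)g(t)=\Gamma(s_1)/\Gamma(s_2)$.
\end{proof}

\section{Proof of Theorem \ref{t2} and Corollary \ref{cor}}

We first identify the gates.

\begin{lem}\label{l5}
Assume {\rm(A1)} and {\rm(A2)}. For $a\le\Delta$, we have $H(a)=H_0$. For $a<\Delta$, the point $x_0$ alone is a regular gate. For $a=\Delta$, the fast point $x_0$ and the slow points $x_\sigma$ with $\Delta_\sigma=\Delta$ form a gate.
\end{lem}

\begin{proof}
Clearly $H(a)\ge H_0$. If $a<\Delta$, the set $M_\sigma\times\{y^*\}$ lies in a component of $\{V_a<H_0\}$. This component is contained in $W_\sigma$, so it contains $m_\sigma$ by Lemma \ref{l1}(3). Its closure contains $z^*$. Thus $H(a)=H_0$, and the case $a=\Delta$ follows by continuity.

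Conditions (G1) and (G2) follow from (A2), and (G3) from $Q_0>0$. Since $K\subset\{V\le H_0\}$ and $z^*\in\Sigma^*$, (G4) follows from (A1), provided that $m_\pm\notin\Sigma^*$. If $m_\sigma$ were in $M_\sigma\times\{y^*\}$, it would equal $(x_\sigma,y^*)$, and this contradicts $p_\sigma\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Passing to a subsequence, we may assume that $(a_\e-\Delta)/\sqrt\e$ converges to some $t\in[-\infty,\infty]$. For finite $t$, let
\[
\mathcal H_t=\{\upsilon\in\R^d:p_\sigma\cdot\upsilon<-t\text{ for all }\sigma\text{ with }\Delta_\sigma=\Delta\},\qquad\pi(t)=\mathbb P[\mathcal Y\in\mathcal H_t].
\]
Set $\pi(-\infty)=1$ and $\pi(\infty)=0$. We have to show that $\lambda_\e/\lambda_\e^\KL\to\pi(t)$.

Suppose first that $t$ is finite, and use the gate at level $\Delta$. By Lemma \ref{l4} and \eqref{gap2}, it is enough to prove that $\Cp/\mathsf C_\e^\KL\to\pi(t)$. Put $y=y^*+\sqrt\e\,\upsilon$. The density of $w_0(y)\,dy/\mathsf C_\e^\KL$ in the variable $\upsilon$ converges to that of $\mathcal Y$, and is bounded by $Ce^{-c|\upsilon|^2}$. For the slow points, locally uniformly in $\upsilon$,
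\begin{equation}\label{ratio}
\sqrt\e\,\log(w_\sigma/w_0)\longrightarrow-t-p_\sigma\cdot\upsilon .
\end{equation}

For the upper bound, let $u_i$ be the functions $\prod_j\vartheta(\log(w_j/w_i))$, normalized to have sum one. They satisfy the hypotheses of Proposition \ref{pup}, and the integrand of $J_\e(u)$ is at most $C\min_jw_j$. By \eqref{ratio}, this integrand eventually equals $w_0$ at each $\upsilon\in\mathcal H_t$. It is $o(w_0)$ at almost every other $\upsilon$. By dominated convergence, $\limsup\Cp/\mathsf C_\e^\KL\le\pi(t)$.

For the lower bound, apply Proposition \ref{plow} to near-minimizers of $\Cp$. On a compact subset $S$ of $\mathcal H_t$, the ratios $w_\sigma/w_0$ diverge uniformly. By \eqref{low1} and \eqref{low2}, $u_\sigma\to0$ in $L^2(S,d\upsilon)$, and hence $u_0\to1$. The term $\int w_0u_0^2$ of $J_\e$ then gives $\liminf\Cp/\mathsf C_\e^\KL\ge\mathbb P[\mathcal Y\in S]$. Let $S$ increase to $\mathcal H_t$.

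The infinite cases follow from the monotonicity of $\lambda_\e$ in $\delta$. If $t=\infty$, the upper limit of $\lambda_\e/\lambda^\KL_\e$ is at most $\pi(t')$ for every finite $t'$, and so it vanishes. If $t=-\infty$, the lower limit is at least $\sup_{t'}\pi(t')=1$. To bound the upper limit in this case, replace $\delta$ by $\max\{\delta,e^{-\Delta/2\e}\}$. Along a further subsequence the new parameters $a_\e$ converge to a limit smaller than $\Delta$. By Lemma \ref{l5} and Theorem \ref{t3}, the ratio then tends to one.

The last assertion of the theorem holds because $\pi(t)<1$ for $t>-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use the gate $(x_-,x_0)$ at level $\Delta$, with $B$ so small that $F_0$ is uniformly convex on it. For small $s>0$, the function $sF_-+(1-s)F_0$ is uniformly convex on $B$. Its minimizer is $y(s)=y^*-sQ_0^{-1}p_-+O(s^2)$, and
\[
\alpha(s):=F_0(y(s))-F_-(y(s))=\Delta+s\,p_-\cdot Q_0^{-1}p_-+O(s^2).
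\]
The function $\max\{F_-+\alpha(s),F_0\}$ dominates $s(F_-+\alpha(s))+(1-s)F_0$, with equality at $y(s)$. Hence $y(s)$ is its unique minimizer in $B$, and it is regular at level $\alpha(s)$ with weights $s$, $1-s$. Invert $s\mapsto\alpha(s)$ and apply Proposition \ref{preg}.
\end{proof}

\section{A double well coupled to a slow harmonic mode}\label{sex}

We conclude with the model of \cite{DT}. Let $n=d=1$ and
\[
V(x,y)=U(x)+\tfrac\gamma2(x-y)^2,\qquad\gamma>0.
\]
Here $U$ is a quartic polynomial with minima $q_-<q_+$ and a local maximum $q_0$, and $U''(q_0)+\gamma<0$. We take $\Omega=[-R,R]^2$, with $R$ large depending on $a$. Then $m_\pm=(q_\pm,q_\pm)$, and (A1) and (A2) hold with $z^*=(q_0,q_0)$.

The critical points of $V(\cdot,y)$ form three branches $x_-(y)<x_0(y)<x_+(y)$, which coexist on an interval around $q_0$. They satisfy
\[
F_i'(y)=\gamma\,(y-x_i(y))=U'(x_i(y)).
\]
It follows that $F_\pm$ decreases up to $q_\pm$ and then increases, and that $F_0$ does the same at $q_0$. The barrier $F_0-F_-$ is decreasing and $F_0-F_+$ is increasing. They are equal at a unique point $y_M$; let $\Delta'$ be their common value.

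Assume that $q_-<y_M<q_0$. Up to a reflection, this holds for every small non-zero linear tilt of a symmetric quartic. Then $\Delta=(F_0-F_-)(q_0)<\Delta'$.

\begin{prop}
Let $a_\e\to a\notin\{\Delta,\Delta'\}$. There is a regular gate at level $a$, so that Theorem \ref{t3} applies.
\begin{enumerate}
\item If $a<\Delta$, it is the saddle, and $s=0$.
\item If $\Delta<a<\Delta'$, it consists of the slow point $x_-(\hat y)$ and the fast point $x_0(\hat y)$, where $\hat y\in(y_M,q_0)$ solves $(F_0-F_-)(\hat y)=a$. In this case,
\[
s=\frac{x_0(\hat y)-\hat y}{x_0(\hat y)-x_-(\hat y)}\in(0,1).
\]
\item If $a>\Delta'$, it consists of the two slow points $x_\pm(y_M)$, and $s=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) is contained in Lemma \ref{l5}. In case (3), put $\hat y=y_M$. In cases (2) and (3), let $h=F_-(\hat y)+a$. The set $I_\sigma=\{F_\sigma+a\le h\}$ is an interval containing $q_\sigma$. By Lemma \ref{l1}(2), $\{V_a\le h\}$ is the union, over $\sigma=\pm$ and $y\in I_\sigma$, of the component of $x_\sigma(y)$ in $\{V(\cdot,y)\le h\}$. The right endpoint of $I_-$ is $\hat y$, and $\hat y\in I_+$. Since $F_0(\hat y)\le h$, the set $\{V_a\le h\}$ is connected.

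In case (3), $\hat y$ is the left endpoint of $I_+$. The part of $\{V_a\le h\}$ over $\hat y$ is $\Sigma^*$, and its complement splits according to the sign of $y-\hat y$.

In case (2), $F_+(\hat y)+a<h$, and $F_0(y)>h$ for $y<\hat y$. Over such $y$, the two wells are therefore separated at height $h$. Let $K_-$ be the union of the components of $x_-(y)$ over $y<\hat y$, and let $K_+$ be the rest of $\{V_a\le h\}\setminus\Sigma^*$. Both sets are relatively open.

In both cases $V_a=h$ on $\Sigma^*$. Hence $H(a)=h$, and (G4) holds. Conditions (G1) and (G2) are immediate. Regularity and (G3) hold because the two derivatives $F_i'(\hat y)$ are non-zero and have opposite signs. The value of $s$ in (2) solves $sF_-'(\hat y)+(1-s)F_0'(\hat y)=0$.
\end{proof}

The rate is therefore independent of the slow mobility for $a<\Delta$, follows a fractional power of it for $\Delta<a<\Delta'$, and is proportional to it for $a>\Delta'$. Theorem \ref{t2} describes the first crossover. At the second one, we only obtain the exponent, from Theorem \ref{t1}.

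\end{document}
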